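\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newcommand{\Gal}{{\rm Gal}}
\newcommand{\Ga}{\mathbb{G}_a}

\begin{document}

\title[Pro-$p$ extensions and ample fields]{Pro-$p$ extensions of function fields of characteristic $p$ are not ample}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a function field of one variable over a field $k$ of characteristic $p>0$. We prove that the maximal pro-$p$ extension of $K$ is not ample (large). In particular, an Artin-Schreier closed field need not be ample. If $k$ is imperfect, the maximal nilpotent extension of $K$ is not ample either. The proofs use forms of the additive group whose only rational point is the origin.
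\end{abstract}

\maketitle

\section{Introduction}

\noindent
For many of the classical infinite extensions of a global field it is unknown whether a curve can have a finite, non-zero number of points over them. Following Pop \cite{Pop}, a field $F$ is {\bf ample}, or {\bf large}, if each smooth $F$-curve with an $F$-rational point has infinitely many. The best known open cases are the maximal abelian and the maximal solvable extension of $\mathbb{Q}$, see \cite{BF}. The same question arises for the maximal nilpotent extension $K_{\rm nil}$ and the maximal pro-$p$ extension $K(p)$ of any infinite finitely generated field $K$.

Number fields and function fields are not ample. The usual way to obtain infinite algebraic extensions with this property is to find an abelian variety whose rank stays finite, as one does for the cyclotomic $\mathbb{Z}_p$-extension of $\mathbb{Q}$, see \cite[Chapter 6]{JardenBook}. Other non-ample fields are built by adjoining generic points of suitable varieties \cite{Srinivasan,JY,Stable}. The field $K(p)$ is of a different nature: it is a union of towers of arbitrary length with unrestricted ramification. To our knowledge, its ampleness had not been decided for any global field $K$ and any prime $p$.

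We settle the question when $p$ is the characteristic:

\begin{Theorem}\label{Main}
Let $K$ be a function field of one variable over a field of characteristic $p>0$. Then $K(p)$ is not ample.
\end{Theorem}

This applies to every infinite finitely generated field of characteristic $p$. It is a special case of the following result (see Section \ref{sec:proof}):

\begin{Theorem}\label{General}
Let $K$ be a function field of one variable over a field $k$ of characteristic $p>0$. Let $L/K$ be a Galois extension whose Galois group $\Gamma$ has a normal Sylow $p$-subgroup $P$. Assume that $k$ is imperfect or that $\Gamma/P$ is abelian. Then there is a smooth $K$-curve $C$ with
$$
 |C(K)|=|C(L)|=1.
$$
Moreover, no finite extension of $L$ is ample.
\end{Theorem}

The curve $C$ is a form of the additive group. That such a form can have few points over a function field goes back to Rosenlicht \cite{Rosenlicht}. Russell \cite{Russell} classified these forms, and Oesterl\'e \cite[Chapter VI]{Oesterle} and Voloch \cite{Voloch} proved finiteness theorems over function fields for unipotent groups and for curves that change genus. Finiteness does not survive in $K(p)$: the curve $x^p-x=ty^p$ has a $K(p)$-point above every $y\in K(p)$. What does survive is the absence of non-zero points, because a finite $p$-group acting on a non-zero $\mathbb{F}_p$-vector space fixes a non-zero vector. This principle is familiar from Iwasawa theory, where it is applied to the $p$-torsion of abelian varieties. Here it applies to all points of the curve. It therefore suffices to treat the fixed field of $P$, and no control of wild ramification is needed.

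Section \ref{sec:app} contains applications, among them the case of $K_{\rm nil}$, and describes what remains open.

\section*{Notation}

\noindent
All fields have characteristic $p>0$, and $q$ denotes a power $p^m$ with $m\geq1$. We write $\tilde F$ for an algebraic closure of $F$, and $F(p)$ for the compositum of all finite Galois extensions of $F$ of $p$-power degree. Curves are geometrically integral, but need not be projective.

A function field of one variable over $k$ is a finite extension $F$ of a rational function field $k(t)$. Its places are trivial on $k$, and we identify them with valuations $w$ with value group $\mathbb{Z}$. For $f\in F$ we let $\deg f$ be the degree of the divisor of poles of $f$. Both $\deg(f+g)$ and $\deg(fg)$ are at most $\deg f+\deg g$, and $\deg(1/f)=\deg f$ if $f\neq0$.

\section{Forms of the additive group and $p$-extensions}

\noindent
This section introduces the two curves that we use, and explains why pro-$p$ extensions can be ignored.

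Let $F$ be a field and $s,t\in F$. We define closed subgroup schemes $H_{t,q}\subseteq\Ga^2$ and $G_{s,t,q}\subseteq\Ga^3$ over $F$ by
\begin{align*}
 H_{t,q}&:\quad x=tx^q+y^q,\\
 G_{s,t,q}&:\quad x=sx^q+y^q,\qquad y=tx^q+z^q.
\end{align*}
On both of them, the origin is the only point with $x=0$.

\begin{Lemma}\label{forms}
The schemes $H_{t,q}$ and $G_{s,t,q}$ become isomorphic to the affine line over $\tilde F$. In particular, they are smooth $F$-curves.
\end{Lemma}

\begin{proof}
In the coordinates $x$ and $u=t^{1/q}x+y$, the equation of $H_{t,q}$ reads $x=u^q$. This proves the first claim. In the coordinates $x$, $u=s^{1/q}x+y$ and $v=t^{1/q}x+z$, the equations of $G_{s,t,q}$ read
$$
 x=u^q,\qquad u-s^{1/q}x=v^q.
$$
Eliminating $x$ identifies $G_{s,t,q}$ over $\tilde F$ with $H_{s^{1/q},q}$.
\end{proof}

\begin{Lemma}\label{fixed}
Let $G\subseteq\Ga^n$ be a closed subgroup scheme over a field $M$, and let $L/M$ be a Galois extension with pro-$p$ Galois group. If $G(M)=0$, then $G(L)=0$.
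\end{Lemma}

\begin{proof}
Let $a\in G(L)$, and choose a finite Galois subextension $F/M$ with $a\in G(F)$. The conjugates of $a$ generate a finite $\mathbb{F}_p$-subspace $V$ of $G(F)$, on which the $p$-group $\Gal(F/M)$ acts. Every orbit that is not a fixed point has length divisible by $p$. The fixed points lie in $G(M)$, so there is exactly one. Thus $|V|\equiv1\bmod p$. Since $|V|$ is a power of $p$, we get $V=0$.
\end{proof}

\section{Extensions with bounded ramification}

\noindent
We first study the plane curve $H_{t,q}$. This already suffices for Theorem \ref{Main}, and it gives explicit examples.

\begin{Proposition}\label{bounded}
Let $K$ be a function field of one variable over an algebraically closed field $k$. Let $S$ be a finite set of places of $K$, and let $e\geq1$. Let $M/K$ be a separable algebraic extension whose finite subextensions are tamely ramified above $S$ and have ramification indices at most $e$ elsewhere. Let $t\in K\smallsetminus k$ have no pole in $S$, and put $n=[K:k(t)]$. If
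$$
 q-1>ne(|S|+1),
$$
then $H_{t,q}(M)=0$.
\end{Proposition}

\begin{proof}
Suppose that $(x,y)$ is a non-zero point over a finite subextension $F/K$. Then $x\neq0$, and $z=y/x$ satisfies
\begin{equation}\label{eq:power}
 x^{1-q}=t+z^q.
\end{equation}
For a place $w$ of $F$, let $e_w$ and $r_w$ be its ramification indices over $K$ and over $k(t)$, so that $r_w\leq ne_w$. If $w$ does not lie above $S$, then $r_w<q-1$. If it does, then the $p$-part of $r_w$ is at most $n$. In both cases $q\nmid r_w$.

If $w(t)<0$, then $w(t)=-r_w\neq w(z^q)$. Hence (\ref{eq:power}) gives $(1-q)w(x)\leq-r_w$, and $w$ is a zero of $x$. Above a pole of $t$ in $K$ there are at least $[F:K]/e$ places of $F$. Therefore
\begin{equation}\label{eq:lower}
 \deg x\geq [F:K]/e.
\end{equation}

If $w(t)\geq0$, let $c\in k$ be the value of $t$ at $w$. The two summands on the right hand side of
$$
 t+z^q=(t-c)+(z+c^{1/q})^q
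$$
have distinct valuations, since $w(t-c)=r_w$. Hence (\ref{eq:power}) gives
$$
 -w(x)\leq r_w/(q-1).
$$
It follows that all poles of $x$ lie above $S$, and that
$$
 \deg x\leq\sum_{w\text{ above }S}\frac{ne_w}{q-1}=\frac{n|S|\,[F:K]}{q-1}<\frac{[F:K]}{e}.
$$
This contradicts (\ref{eq:lower}).
\end{proof}

\section{Abelian extensions}

\noindent
By (\ref{eq:power}), the curve $H_{t,q}$ acquires points over Kummer extensions. The second equation of $G_{s,t,q}$ prevents this.

\begin{Proposition}\label{abelian}
Let $K$ be a function field of one variable over an algebraically closed field $k$, and let $t\in K$ be a separating element. Put $n=\deg t$ and $s=t^{p+1}+t^{2p}$, and let $\delta$ be the degree of the divisor of zeros of $dt$. If $q>3+3pn+\delta$, then $G_{s,t,q}(F)=0$ for every finite abelian extension $F/K$ of degree prime to $p$.
\end{Proposition}

\begin{proof}
We have $F=\bigoplus_\chi F_\chi$, where $\chi$ runs over the characters $\Gal(F/K)\to k^\times$ and $F_\chi$ is the $\chi$-eigenspace. The $q$-th power map sends $F_\chi$ into $F_{\chi^q}$, and $\chi\mapsto\chi^q$ permutes the characters. So the components of a point $(x,y,z)\in G_{s,t,q}(F)$ satisfy
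\begin{equation}\label{eq:components}
 x_{\chi^q}=sx_\chi^q+y_\chi^q,\qquad y_{\chi^q}=tx_\chi^q+z_\chi^q.
\end{equation}
Suppose that the point is non-zero. Then the set $X$ of characters $\chi$ with $x_\chi\neq0$ is non-empty. For $\chi\in X$, the quotients $u_\chi=y_\chi/x_\chi$ and $v_\chi=z_\chi/x_\chi$ lie in $K$.

Write $f'=df/dt$ for $f\in K$. As $s'=t^p\neq0$, the element $s$ is not a $q$-th power in $K$. Thus $x_{\chi^q}=x_\chi^q(s+u_\chi^q)\neq0$ for $\chi\in X$, that is, $\chi^q\in X$.

Choose $\chi\in X$ for which $D=\deg u_\chi$ is maximal, where degrees are taken in $K$. Put $a=u_\chi$, $b=u_{\chi^q}$ and $v=v_\chi$. Dividing the two equations in (\ref{eq:components}) gives
\begin{equation}\label{eq:ratio}
 b\,(s+a^q)=t+v^q,
\end{equation}
and differentiating gives
\begin{equation}\label{eq:derivative}
 b'(s+a^q)+bt^p=1.
\end{equation}

Assume that $b'=0$. Then $b=t^{-p}$ by (\ref{eq:derivative}), and (\ref{eq:ratio}) becomes
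$$
 t^{2p}+a^q=t^pv^q.
$$
This is impossible: since $t$ is separating, $1,t,\dots,t^{q-1}$ are linearly independent over $K^q$, and $2p<q$.

Hence $b'\neq0$, and so $1\leq\deg b\leq D$. The differential $db$ is regular wherever $b$ is, and at a pole of $b$ of order $m$ it has a pole of order at most $m+1\leq 2m$. Thus $\deg b'\leq2D+\delta$. By (\ref{eq:derivative}) we have $a^q=(1-bt^p)/b'-s$, and therefore
$$
 qD\leq(D+pn)+(2D+\delta)+2pn\leq(3+3pn+\delta)D.
$$
This contradicts the choice of $q$.
\end{proof}

\section{Imperfect constant fields}

\noindent
When the constant field is imperfect, we can take $s$ to be a constant. A pole then forces an inseparable residue extension, and all Galois extensions of degree prime to $p$ can be treated.

\begin{Proposition}\label{imperfect}
Let $k$ be a field, $s\in k\smallsetminus k^p$, and $K$ an extension of $k(t)$ of finite degree $n$. If $q>n$, then $G_{s,t,q}(F)=0$ for every finite Galois extension $F/K$ of degree prime to $p$.
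\end{Proposition}

\begin{proof}
Let $(x,y,z)\in G_{s,t,q}(F)$, and suppose that $x\neq0$. We first show that $x$ and $y$ have no poles.

Let $w$ be a place of $F$ with residue field $\lambda$, and let $\kappa$ be the residue field of its restriction to $k(t)$. The residue degree of $w$ over $K$ divides $[F:K]$, so it is prime to $p$. Hence the inseparable degree of $\lambda/\kappa$ is at most $n<q$. The $q$-th root of an element of $\kappa\smallsetminus\kappa^p$ generates a purely inseparable extension of degree $q$. Consequently,
\begin{equation}\label{eq:residue}
 \kappa\cap\lambda^q\subseteq\kappa^p.
\end{equation}

If $w(t)<0$, then $\kappa=k$, and $s\notin\lambda^q$ by (\ref{eq:residue}). So no cancellation occurs in $sx^q+y^q$, and
$$
 w(x)=w(sx^q+y^q)=q\min\{w(x),w(y)\}.
$$
This forces $\min\{w(x),w(y)\}\geq0$.

If $w(t)\geq0$, then $\kappa=k(\tau)$, where $\tau$ is the residue of $t$. Assume that $m=\min\{w(x),w(y),w(z)\}$ is negative. Let $\pi$ be a uniformizer at $w$, and let $\xi,\eta,\zeta$ be the residues of $x/\pi^m$, $y/\pi^m$, $z/\pi^m$. They are not all zero. Dividing the equations of $G_{s,t,q}$ by $\pi^{qm}$ and reducing, we find
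$$
 s\xi^q+\eta^q=0,\qquad \tau\xi^q+\zeta^q=0.
$$
Thus $\xi\neq0$ and $s,\tau\in\lambda^q$. By (\ref{eq:residue}), $s,\tau\in\kappa^p$. From $\tau\in\kappa^p\subseteq k(\tau^p)$ it follows that $\kappa/k$ is separable. But then $s\in k\cap\kappa^p=k^p$, a contradiction.

So $x$ and $y$ have no poles, which means that they are algebraic over $k$. Then $t=(y-z^q)/x^q$ is a $q$-th power in the compositum $\tilde kF$, and the inseparable degree of $\tilde kF/\tilde k(t)$ is at least $q$. On the other hand, $\tilde kF/\tilde kK$ is separable and $[\tilde kK:\tilde k(t)]\leq n<q$. This contradiction shows that $x=0$, so the point is the origin.
\end{proof}

\section{Proof of Theorem \ref{General}}\label{sec:proof}

\noindent
Let $M$ be the fixed field of $P$. Then $M$ is a union of finite Galois extensions of $K$ of degree prime to $p$. We claim that there are $s,t\in K$ and $q$ such that $G_{s,t,q}(M)=0$.

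If $k$ is imperfect, this is Proposition \ref{imperfect}. If $k$ is perfect, then $M/K$ is abelian by assumption, and $K/k$ has a separating element $t$. This element is also separating for $\tilde kK/\tilde k$, and $\tilde kM$ is a union of finite abelian extensions of $\tilde kK$ of degree prime to $p$. By Proposition \ref{abelian}, we have $G_{s,t,q}(\tilde kM)=0$ for $s=t^{p+1}+t^{2p}$ and $q$ large. This proves the claim.

Put $C=G_{s,t,q}$. It is a smooth $K$-curve by Lemma \ref{forms}. Since $\Gal(L/M)=P$ is a pro-$p$ group, Lemma \ref{fixed} shows that the origin is the only point of $C(L)$. In particular, $L$ is not ample.

Finally, a finite extension of $L$ has the form $LK'$ with $K'/K$ finite. The extension $LK'/K'$ is Galois, and its group is a closed subgroup of $\Gamma$. It therefore satisfies the hypotheses of the theorem, and $LK'$ is not ample. \qed

\medskip

Theorem \ref{Main} is the case $\Gamma=P$.

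\section{Corollaries and Applications}\label{sec:app}

\subsection{Artin-Schreier closed fields}

A field is {\bf Artin-Schreier closed} if the map $a\mapsto a^p-a$ is surjective on it. Kaplan, Scanlon and Wagner \cite{KSW} proved that infinite NIP fields have this property. By itself, the property does not imply ampleness.

\begin{Corollary}
Every field $k$ of characteristic $p$ has an extension of transcendence degree one that is Artin-Schreier closed and has no ample finite extension.
\end{Corollary}

\begin{proof}
The Galois closure of a finite tower of cyclic extensions of degree $p$ has $p$-power degree. Hence $k(t)(p)$ is Artin-Schreier closed. Now apply Theorem \ref{General}.
\end{proof}

For $p=2$, the field $K(2)$ consists of the elements that are reached from $K$ by successive separable quadratic extensions. So this analogue of the field of constructible numbers is not ample for $K=\mathbb{F}_2(t)$.

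\subsection{Nilpotent extensions}

\begin{Corollary}
Let $K$ be a finitely generated extension of transcendence degree at least $2$ of a field $k_0$ of characteristic $p$. Then no finite extension of $K_{\rm nil}$ is ample.
\end{Corollary}

\begin{proof}
Let $t_1,\dots,t_r$ be a transcendence base of $K/k_0$. Then $K$ is a function field of one variable over the imperfect field $k_0(t_2,\dots,t_r)$. The Sylow subgroups of a pronilpotent group are normal, so Theorem \ref{General} applies.
\end{proof}

\subsection{Lie extensions and torsion fields}

We use here that an algebraic extension of an ample field is ample \cite[Proposition 1.2]{Pop}.

\begin{Corollary}
Let $K$ be a function field of one variable over a field $k$ of characteristic $p$. A Galois extension $L$ of $K$ is not ample in each of the following cases.
\begin{enumerate}
 \item $\Gal(L/K)$ is a $p$-adic Lie group, or a compact subgroup of ${\rm GL}_n(E)$ for a local field $E$ of characteristic $p$.
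 \item $L$ is the fixed field of the kernel of the Galois action on $A(\tilde K)_{\rm tor}$, for an abelian variety $A/K$.
\end{enumerate}
\end{Corollary}

\begin{proof}
In case (1) the Galois group has an open pro-$p$ subgroup. Apply Theorem \ref{General} over its fixed field.

In case (2) we may replace $K$ by a finite extension of $\tilde kK$. So we can assume that $k$ is algebraically closed, that the Galois action on $A(\tilde K)[p]$ is trivial, and, by the semistable reduction theorem, that $A$ is everywhere semistable \cite[Expos\'e IX]{SGA7}. Let $M$ be the field generated by the torsion points of order prime to $p$, and let $S$ be the set of places of bad reduction. Then $M/K$ is unramified outside $S$. It is tamely ramified above $S$, since inertia acts unipotently, hence through a pro-$\ell$ group, on the $\ell$-adic Tate module for each $\ell\neq p$. By Proposition \ref{bounded}, $H_{t,q}(M)=0$ for suitable $t$ and $q$. The group $\Gal(L/M)$ acts faithfully on the $p$-primary torsion and trivially on $A(\tilde K)[p]$, so it is pro-$p$. Lemma \ref{fixed} gives $H_{t,q}(L)=0$.
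\end{proof}

\subsection{An equation with no solution in a $p$-extension}

The obstruction behind Theorem \ref{Main} is not visible in any completion.

\begin{Corollary}
Let $K=k(t)$ and $q\geq3$. The equation
$$
 W^{q-1}=Z^q+t
$$
has infinitely many solutions in the completion of $K$ at each place, but no solution in $K(p)$.
\end{Corollary}

\begin{proof}
The substitution $(W,Z)=(1/x,y/x)$ identifies the non-zero points of $H_{t,q}$ with the solutions for which $W\neq0$. By the implicit function theorem at the origin, $H_{t,q}$ has infinitely many points in each completion. Proposition \ref{bounded}, applied to $\tilde k(t)$ with $S=\emptyset$ and $n=e=1$, gives $H_{t,q}(K)=0$. So $H_{t,q}(K(p))=0$ by Lemma \ref{fixed}. There is no solution with $W=0$ either, as $t$ is not a $q$-th power in a separable extension of $K$.
\end{proof}

\subsection{Remaining cases}

Colliot-Th\'el\`ene \cite{CT} and Jarden \cite{Jarden} showed that a field whose {\em absolute} Galois group is pro-$p$ is ample. Johnson \cite{Johnson} has proposed a complementary conjecture for absolute Galois groups of order prime to $p$. Theorem \ref{Main} shows that it is not enough to exclude quotients of order $p$. It does not decide Johnson's conjecture, and our curves cannot do so. Indeed, the last coordinate is an \'etale isogeny from each of them onto $\Ga$, with kernel a $p$-group $V$. If the absolute Galois group of $F$ has order prime to $p$, then $H^1(F,V)=0$, and the isogeny is surjective on $F$-points.

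We also leave open the ampleness of maximal solvable extensions, of $K_{\rm nil}$ for a global function field $K$, and of $K(p)$ in characteristic zero.

\end{document}
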